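\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[most]{tcolorbox}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\ind}[1]{1_{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\by}{\mathbf{y}}
\newtcolorbox{step}[1]{colback=blue!5!white,colframe=blue!75!black,fonttitle=\bfseries,title={#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of the Kelley-Meka bounds]{A short proof of the Kelley-Meka bounds for three-term arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
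We give a short proof of the theorem of Kelley and Meka that a subset of $\{1,\ldots,N\}$ free of non-trivial three-term arithmetic progressions has at most $\exp(-c(\log N)^{1/12})N$ elements. The proof uses neither regular Bohr sets nor Chang's lemma, and the most advanced result it quotes is Hoeffding's inequality.

With no extra work, the same proof gives Raghavan's stronger bound $\exp(-c(\log N/\log\log N)^{1/6})N$.
\end{abstract}

\maketitle

How much machinery does it take to find three equally spaced elements in a fairly sparse set of integers? Call a set \emph{progression-free} if its only solutions to $x+y=2z$ have $x=y=z$. Erd\H{o}s and Tur\'an \cite{ET} asked for the largest size of a progression-free subset of $\{1,\ldots,N\}$. Behrend \cite{Be} constructed such sets of size $\exp(-O((\log N)^{1/2}))N$, and Roth \cite{Ro} proved the upper bound $o(N)$. For seventy years no upper bound saved more than a power of $\log N$ (see \cite{BS0} for the history), until Kelley and Meka \cite{KM} proved one of the same shape as Behrend's.

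\begin{theorem}[Kelley-Meka]\label{th-km}
There is a constant $c>0$ such that, for $N\geq 3$, every progression-free $A\subseteq\{1,\ldots,N\}$ satisfies
\[\abs{A}\leq \exp\bigl(-c(\log N)^{1/12}\bigr)N.\]
\end{theorem}

Bloom and Sisask streamlined the proof \cite{BS} and then raised the exponent to $1/9$ \cite{BS2}. The strongest bound we know of is due to Raghavan \cite{Ra}.

\begin{theorem}[Raghavan]\label{th-main}
There is a constant $c>0$ such that, for $N\geq 3$, every progression-free $A\subseteq\{1,\ldots,N\}$ satisfies
\[\abs{A}\leq \exp\bigl(-c(\log N/\log\log N)^{1/6}\bigr)N.\]
\end{theorem}

This contains Theorem~\ref{th-km}, since $\log\log N\leq(\log N)^{1/2}$. The purpose of this note is to prove Theorem~\ref{th-main} from first principles in a few pages. The strategy is still that of Kelley and Meka, and it still uses the random sampling of Croot and Sisask \cite{CS}. The savings come from three changes.
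\begin{enumerate}
\item H\"older lifting and unbalancing, with their versions relative to Bohr sets \cite[Lemma 7 and Propositions 18--20]{BS}, are replaced by a reflection and one use of the Cauchy-Schwarz inequality.
\item One sifting lemma is used twice. Applied to translates of $A$, it does the work of Raghavan's iterated sifting. Applied to random characters, it replaces Chang's lemma and the convolution powers that usually accompany it.
\item Regular Bohr sets are replaced by weights whose logarithm varies slowly. Errors are then multiplicative and pointwise, and no doubling estimate or choice of a good radius is needed.
\end{enumerate}

\subsection*{Smooth measures}
Throughout, $G$ is a finite abelian group of odd order at least $3$, a \emph{measure} is a non-negative function with sum $1$, and
\[\epsilon=1/200,\qquad M=3\epsilon^{-1}\log\abs{G}.\]

\begin{definition}
Let $d\geq 1$ be an integer and let $R\geq 1$. A \emph{$(d,R)$-seminorm} on $G$ is a function
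\[\norm{t}=R\sum_{i=1}^d\abs{1-\gamma_i(t)},\]
where the characters $\gamma_i$ may be repeated or trivial. A measure $\sigma$ on $G$ is \emph{smooth} for $\norm{\cdot}$ if
\[e^{-\norm{t}}\sigma(x)\leq\sigma(x+t)\leq e^{\norm{t}}\sigma(x)\quad\text{for all }x,t\in G.\]
It is \emph{$(d,R)$-smooth} if it is smooth for some $(d,R)$-seminorm. The \emph{narrow measure} of $\norm{\cdot}$ is the measure proportional to $e^{-M\norm{t}}$.
\end{definition}

A $(d,R)$-smooth measure plays the part of an average of translates of a Bohr set of rank $d$ and width about $1/R$. The few facts we need about these measures are proved in Appendix~\ref{app-smooth}. The following statement takes the place of the almost-periodicity theorem quoted in \cite{BS}.

\begin{theorem}\label{th-pd}
Let $K\geq 1$, let $\sigma$ be a $(d,R)$-smooth measure, and let $\mu$ be a measure with $\mu\leq e^K\sigma$ pointwise. Suppose that $f:G\to\bbr_{\geq0}$ is positive definite and
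\[\E_{x,y\sim\mu}\abs{f(x-y)-1}\leq 6\epsilon.\]
Then $\E_\nu f\geq 1-33\epsilon$ for some $(d+O(K^2),MR)$-smooth measure $\nu$.
\end{theorem}

Section~\ref{sec-sketch} outlines the argument and says where each idea comes from. Section~\ref{sec-key} contains the reflection and sifting lemmas, Section~\ref{sec-pd} proves Theorem~\ref{th-pd}, and Section~\ref{sec-main} deduces Theorem~\ref{th-main}.

\subsection*{Other proofs}
The simplest earlier route to Theorem~\ref{th-km} that we know of is \cite{BS}. It quotes a theorem of Schoen and Sisask \cite[Theorem 5.4]{SS}, which in turn rests on Croot-Sisask sampling and on a version of Chang's lemma \cite{Ch} relative to Bohr sets, due to Sanders (see \cite{Sa}). The papers \cite{BS2,Ra} refine this machinery. Recently Fei \cite{Fe} and Hosseini, Kelley, and Lovett \cite{HKL} sharpened almost-periodicity, the latter by a short argument that avoids convolution powers. Both arguments finish with Chang's lemma, and inserting either into \cite{BS} would leave the work with regular Bohr sets in place.

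The papers \cite{KM,BS} also contain structural theorems for arbitrary dense sets, with applications to $A+A+A$. We do not reprove those here.

\subsection*{Notational conventions}
For a measure $\sigma$ we write $\sigma(A)=\sum_{x\in A}\sigma(x)$ and $\E_\sigma f=\E_{x\sim\sigma}f(x)=\sum_x\sigma(x)f(x)$. Variables drawn together are independent, and $\sigma\ast\tau$ is the law of $x+y$ for $x\sim\sigma$ and $y\sim\tau$. When $A\subseteq G$ has density $\alpha=\abs{A}/\abs{G}>0$ we put $L=\log(2/\alpha)$. The constants implied by $O(\cdot)$ and $\ll$ are absolute.

A function on $G$ is \emph{positive definite} if it is a linear combination of characters with non-negative coefficients. By orthogonality of characters, $s\mapsto\sum_z b(z)b(z+s)$ is positive definite for every $b:G\to\bbr$.

We use Hoeffding's inequality \cite{Ho} in the following form: the average of $k$ independent $[0,1]$-valued random variables differs from its expectation by more than $\epsilon$ with probability at most $2\exp(-2\epsilon^2k)$.

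\section{Sketch of the argument}\label{sec-sketch}

We describe the first round of a density increment argument, in which the ambient measure is uniform. The later sections do not depend on this one. Let $A\subseteq G$ be progression-free with density $\alpha$, where $\alpha^2\abs{G}$ is large, and let
\[f(s)=\E_{z\in G}\ind{A}(z)\ind{A}(z+2s).\]
This function is positive definite and has mean $\alpha^2$.

\begin{step}{1 : Reflection}
For some $p\ll L$ we have $\E f^p\geq(\tfrac32\alpha^2)^p$.
\end{step}

If $x+y\in A$ then $\ind{A}(2x+z)$ and $\ind{A}(2y-z)$ are almost orthogonal functions of $z$. Reflecting one of them about its mean raises their inner product to almost $2\alpha^2$, and the Cauchy-Schwarz inequality for tensor powers transfers this to $f$. That inequality appears in the proof of \cite[Lemma 11]{BS}, and as the decoupling step of Kelley, Lovett, and Meka \cite{KLM}. The reflection is a physical counterpart of the choice of Fourier signs in the digression in \cite[Section 1]{BS}. Its advantage is that it is an exact isometry for every symmetric ambient measure.

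\begin{step}{2 : Sifting with translates}
There are $q\geq\tfrac32\alpha^2$ and a set $B$ of density $\exp(-O(L^2))$ such that
\[\E_{x,y\in B}\abs{f(x-y)-q}\leq 2\epsilon q.\]
\end{step}

Up to dilation, $B$ is an intersection of random translates of $A$. This is the form of dependent random choice that Kelley and Meka call sifting, and their version bounds $f(x-y)$ from below. Raghavan \cite{Ra}, following a remark in \cite{BS2}, showed that a comparable upper bound on average improves the exponent, and obtained one by sifting repeatedly. We get both bounds at once by choosing the number of translates with the pigeonhole principle.

\begin{step}{3 : Sampling}
The function $\Phi(s)=\E_{x,y\in B}f(x-y+s)$ is at least $(1-O(\epsilon))\Phi(0)$ on a set of density $\exp(-O(L^4))$.
\end{step}

This is the argument of Croot and Sisask \cite{CS}, applied to $\min(f,q)$. As in Sanders's work \cite{Sa}, we take enough samples for the exceptional set to be much smaller than $B$.

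\begin{step}{4 : Sifting with characters}
There is a measure proportional to $\prod_{i=1}^r(2+\operatorname{Re}\gamma_i)$, with $r\ll L^4$, on which $\Phi$ has mean at least $(1-O(\epsilon))\Phi(0)$.
\end{step}

Since $\Phi$ is positive definite, $\Phi/\Phi(0)$ is the expectation of a random character, so the lemma behind Step 2 applies again. Croot, \L aba, and Sisask \cite{CLS} sampled characters in proportion to their Fourier coefficients in order to approximate a function by a short sum, and Riesz products are a familiar tool around Chang's lemma (see \cite{Le,Sa}). We have not seen sifting used in this way before.

\begin{step}{5 : Density increment}
Some $(O(L^4),1)$-smooth measure gives $A$ mass more than $(1+\epsilon)\alpha$.
\end{step}

This follows from the definitions of $\Phi$ and $f$ by averaging. There can be only $O(L)$ rounds. Each later round multiplies $R$ by $M^3$, so we finish with $d\ll L^5$ and $\log R\ll L\log M$. The product $d\log R$ accounts for the exponent $1/6$.

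To run the later rounds we use several scales and a centring argument, both due to Bourgain \cite{Bo}. Exponentially decaying substitutes for Bohr sets appear in Green's arithmetic regularity lemma \cite{Gr}. They are especially easy to use here because we can afford to separate the scales by a factor of order $\log\abs{G}$, which makes their tails negligible.

\section{The key lemmas}\label{sec-key}

\subsection{Reflection about the mean}

\begin{lemma}\label{lem-refl}
Let $\sigma,\tau$ be measures on $G$, with $\sigma(-z)=\sigma(z)$ for all $z$. For $u,v:G\to\bbr$ write
\[\langle u,v\rangle=\E_\sigma uv\quad\text{and}\quad Uv(z)=2\E_\sigma v-v(-z).\]
Then, for any real functions $(u_x)_{x\in G}$ on $G$ and any integer $p\geq1$,
\[\E_{x,y\sim\tau}\langle u_x,Uu_y\rangle^p\leq\E_{x,y\sim\tau}\langle u_x,u_y\rangle^p.\]
\end{lemma}
\begin{proof}
Expanding the square gives $\langle Uv,Uv\rangle=\langle v,v\rangle$. So $U$ is a linear isometry, and hence so is $U^{\otimes p}$. With $w=\E_{x\sim\tau}u_x^{\otimes p}$ the claim reads $\langle w,U^{\otimes p}w\rangle\leq\langle w,w\rangle$, which follows from the Cauchy-Schwarz inequality.
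\end{proof}

\subsection{Sifting to a single level}

\begin{lemma}\label{lem-sift}
Let $\pi$ be a measure on a finite set $\Omega$. Let $W:\Omega\to[0,1]$ be a random function with finitely many outcomes, and let $m:\Omega\to[0,1]$ be its pointwise expectation. Suppose that $\theta>0$ and the integer $p\geq1$ satisfy
\[\E_\pi m^p\geq\theta^p\quad\text{and}\quad p\geq2\epsilon^{-2}\log(1/\theta).\]
Then there are $q\geq\theta$ and outcomes $W_1,\ldots,W_r$ of $W$, with $r\leq 2p$, such that
\begin{enumerate}
\item $Z=\E_\pi W_1\cdots W_r$ is at least $\tfrac12\theta^{2p}$, and
\item the measure $\pi'=Z^{-1}W_1\cdots W_r\,\pi$ satisfies $\E_{\pi'}\abs{m-q}\leq2\epsilon q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I_r=\E_\pi m^r$ and $q_r=I_{r+1}/I_r$, where $I_0=1$. The ratios $q_r$ are at most $1$, and they are non-decreasing by the Cauchy-Schwarz inequality. As $q_0\cdots q_{p-1}=I_p\geq\theta^p$, we have $\theta\leq q_p\leq\cdots\leq q_{2p}\leq1$. Hence for some $p\leq r<2p$,
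\[q_{r+1}/q_r\leq\theta^{-1/p}\leq 1+\epsilon^2.\]
Put $q=q_r$. Then $I_r\geq\theta^r\geq\theta^{2p}$ and
\[\E_\pi m^r(m-q)^2=q(q_{r+1}-q)I_r\leq\epsilon^2q^2I_r,\]
so
\[\E_\pi\, m^r\Bigl(2-\frac{(m-q)^2}{\epsilon^2q^2}\Bigr)\geq\theta^{2p}.\]
Now $m^r$ is the expectation of a product of $r$ independent copies of $W$. The last inequality therefore holds with the factor $m^r$ replaced by some product of outcomes $W_1\cdots W_r$. This gives both $2Z\geq\theta^{2p}$ and $\E_{\pi'}(m-q)^2\leq2\epsilon^2q^2$, and (2) follows by the Cauchy-Schwarz inequality.
\end{proof}

\section{Positive definite functions}\label{sec-pd}

This section carries out Steps 3 and 4.

\begin{proof}[Proof of Theorem~\ref{th-pd}]
Let $\norm{\cdot}$ be a $(d,R)$-seminorm for which $\sigma$ is smooth, and let $\sigma'$ be its narrow measure. Put
\[\Phi(s)=\E_{x,y\sim\mu}f(x-y+s),\qquad g=\min(f,1),\qquad F(x)=\E_{y\sim\mu}g(x-y).\]
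By hypothesis $\abs{\Phi(0)-1}\leq6\epsilon$ and $\E_\mu F\geq1-6\epsilon$.

\emph{Sampling.} For $\by\in G^k$ let $F_\by(x)=\frac1k\sum_{i=1}^kg(x-y_i)$. Say that $\by$ \emph{fits} $t\in G$ if $\norm{t}\leq\epsilon$ and
\[\sigma\bigl(\{x:\abs{F_\by(x)-F(x+t)}>\epsilon\}\bigr)\leq\epsilon e^{-K}.\]
Fix $t$ with $\norm{t}\leq\epsilon$. By smoothness, the measure $\mu_t(x)=\mu(x+t)$ satisfies
\begin{equation}\label{eq-dom}
\mu_t\leq2e^K\sigma.
\end{equation}
If $y_1,\ldots,y_k\sim\mu_t$ then each $g(x-y_i)$ has expectation $F(x+t)$. Choose $k\ll K$ with $2\exp(-2\epsilon^2k)\leq\frac12\epsilon e^{-K}$. By Hoeffding's inequality for each $x$, followed by Markov's inequality, $\by$ fits $t$ with probability at least $1/2$. By \eqref{eq-dom}, the probability is still at least $\frac12(2e^K)^{-k}$ if instead $y_1,\ldots,y_k\sim\sigma$.

This last distribution does not depend on $t$, and $\sigma'(\{t:\norm{t}\leq\epsilon\})\geq1/2$ by Lemma~\ref{lem-narrow}. Averaging over $t\sim\sigma'$, we find a single $\by$ for which $T=\{t:\by\text{ fits }t\}$ satisfies
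\[\sigma'(T)\geq\tfrac14(2e^K)^{-k}\geq\exp(-O(K^2)).\]
Fix $t_0\in T$. For any $t\in T$, comparison with $F_\by$ shows that $\abs{F(x+t)-F(x+t_0)}\leq2\epsilon$ for all $x$ outside a set of $\sigma$-measure at most $2\epsilon e^{-K}$. By \eqref{eq-dom} this set has $\mu_{t_0}$-measure at most $4\epsilon$. Since $f\geq g$ and $0\leq F\leq1$, every $t\in T$ satisfies
\begin{equation}\label{eq-T}
\begin{split}
\Phi(t-t_0)\geq\E_{x\sim\mu_{t_0}}F(x+t)&\geq\E_{x\sim\mu_{t_0}}F(x+t_0)-6\epsilon\\
&=\E_\mu F-6\epsilon\geq1-12\epsilon.
\end{split}
\end{equation}

\emph{Sifting with characters.} If $f=\sum_\gamma c_\gamma\gamma$ with $c_\gamma\geq0$, then $\Phi=\sum_\gamma c_\gamma\abs{\E_\mu\gamma}^2\gamma$. Thus $\Phi/\Phi(0)$ is a convex combination of characters, that is, the expectation of a random character $\gamma$. The random function
\[W(t)=\tfrac13\bigl(2+\operatorname{Re}\gamma(t-t_0)\bigr)\]
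takes values in $[\frac13,1]$ and has expectation
\[m(t)=\tfrac13\bigl(2+\Phi(t-t_0)/\Phi(0)\bigr).\]
By \eqref{eq-T} we have $m\geq1-6\epsilon$ on $T$, so $\E_{\sigma'}m^p\geq\sigma'(T)(1-6\epsilon)^p$. Hence Lemma~\ref{lem-sift} applies with $\pi=\sigma'$, $\theta=1-7\epsilon$, and some $p\ll K^2$. It gives a measure $\pi'$ proportional to $W_1\cdots W_r\,\sigma'$, where $r\ll K^2$, such that $\E_{\pi'}m\geq(1-2\epsilon)\theta\geq1-9\epsilon$. In terms of $\Phi$,
\begin{equation}\label{eq-Phi}
\E_{t\sim\pi'}\Phi(t-t_0)\geq(1-27\epsilon)\Phi(0)\geq1-33\epsilon.
\end{equation}

The measure $\sigma'$ is $(d,MR)$-smooth by Lemma~\ref{lem-narrow}. If $W_i$ comes from the character $\gamma_i$, then, as $W_i\geq\frac13$,
\[W_i(t+s)\leq W_i(t)+\tfrac13\abs{1-\gamma_i(s)}\leq e^{\abs{1-\gamma_i(s)}}W_i(t)\]
for all $s,t$, and exchanging $t$ and $t+s$ gives the matching lower bound. So $\pi'$ is $(d+r,MR)$-smooth. By Lemma~\ref{lem-closed} the same is true of the law $\nu$ of $x-y+t-t_0$, where $x,y\sim\mu$ and $t\sim\pi'$. Finally, $\E_\nu f$ is the left-hand side of \eqref{eq-Phi}.
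\end{proof}

\section{Deduction of Theorems~\ref{th-km} and \ref{th-main}}\label{sec-main}

Let $A\subseteq G$ be progression-free with density $\alpha>0$, and define
\[\delta(d,R)=\max\{\sigma(A):\sigma\text{ is a $(d,R)$-smooth measure}\}.\]
The maximum exists by compactness. The uniform measure is always smooth, so $\alpha\leq\delta(d,R)\leq1$.

\begin{proposition}\label{prop-inc}
There is a positive integer $D\ll L^4$, depending only on $\alpha$, such that
\[\delta(d+D,M^3R)>(1+\epsilon)\delta(d,R)\]
whenever
\begin{equation}\label{eq-room}
3(8dRM)^d\leq\epsilon\alpha^2\abs{G}.
\end{equation}
\end{proposition}

Before proving this we check that it suffices.

\begin{proof}[Proof of Theorems~\ref{th-km} and \ref{th-main} assuming Proposition~\ref{prop-inc}]
A non-empty progression-free $A\subseteq\{1,\ldots,N\}$ remains progression-free in $G=\bbz/(2N+1)\bbz$. Let $J=\lceil2L/\epsilon\rceil$, so that $(1+\epsilon)^J\alpha>1$. Since $\delta(d,R)\leq1$, condition \eqref{eq-room} must fail for $(d,R)=(1+jD,M^{3j})$ with some $0\leq j<J$. For this pair $d\ll L^5$ and $\log(8dRM)\ll L\log M$, and so
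\[\log N\ll L+d\log(8dRM)\ll L^6\log\log N.\]
As $\abs{A}=2e^{-L}\abs{G}\leq6e^{-L}N$, Theorem~\ref{th-main} follows for large $N$. For the remaining $N\geq3$ we use $\abs{A}\leq N-1$ and decrease $c$. We have already noted that Theorem~\ref{th-main} contains Theorem~\ref{th-km}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-inc}]
Put $p=2\lceil2\epsilon^{-2}L\rceil$ and $K=4pL+1$, and let $D\ll K^2\ll L^4$ be an integer bounding the term $O(K^2)$ in Theorem~\ref{th-pd}. Write $\delta=\delta(d,R)$, and suppose for a contradiction that
\begin{equation}\label{eq-flat}
\sigma(A)\leq(1+\epsilon)\delta\quad\text{for every $(d+D,M^3R)$-smooth measure }\sigma.
\end{equation}
Choose a measure $\sigma_0$ with $\sigma_0(A)=\delta$ that is smooth for a $(d,R)$-seminorm $\norm{\cdot}$. Let $\sigma_1$ and $\sigma_2$ be the narrow measures of $\norm{\cdot}$ and $M\norm{\cdot}$ respectively, and let $X=\{x:M\norm{x}\leq\epsilon\}$. By Lemma~\ref{lem-narrow}, for $j=1,2$ the measure $\sigma_j$ is symmetric and smooth for $M^j\norm{\cdot}$. In particular,
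\begin{equation}\label{eq-shift}
e^{-2\epsilon}\sigma_1(z)\leq\sigma_1(z+2x)\leq e^{2\epsilon}\sigma_1(z)\quad\text{for all }z\in G\text{ and }x\in X.
\end{equation}
The same lemma, together with \eqref{eq-room}, gives
\begin{equation}\label{eq-small}
\sigma_1(\{z:\norm{z}>\epsilon\})\leq\epsilon,\qquad\sigma_2(G\setminus X)\leq\epsilon\delta,\qquad\max_z\sigma_1(z)\leq\epsilon\delta^2.
\end{equation}

\emph{Centring.} Draw $x_0\sim\sigma_0$, $z\sim\sigma_1$, and $x,y\sim\sigma_2$. For any fixed $t$ with $\norm{t}\leq2\epsilon$, smoothness gives $\bbp(x_0+t\in A)\geq e^{-2\epsilon}\delta$. By \eqref{eq-small}, each of $z$ and $x+y$ has seminorm at most $2\epsilon$ with probability at least $1-2\epsilon$. So each of $x_0+z$ and $x_0+x+y$ lies in $A$ with probability at least $(1-4\epsilon)\delta$, and we can fix $x_0$ such that
\[\sigma_1(A-x_0)+(\sigma_2\ast\sigma_2)(A-x_0)\geq(2-8\epsilon)\delta.\]
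Neither summand exceeds $(1+\epsilon)\delta$, by \eqref{eq-flat} and Lemma~\ref{lem-closed}. Replace $A$ by $A-x_0$, which is still progression-free and still satisfies \eqref{eq-flat}. Then
\begin{equation}\label{eq-centre}
\sigma_1(A)\geq(1-9\epsilon)\delta\quad\text{and}\quad(\sigma_2\ast\sigma_2)(A)\geq(1-9\epsilon)\delta.
\end{equation}

\emph{Reflection.} We use the notation of Lemma~\ref{lem-refl} with $\sigma=\sigma_1$ and $\tau=\sigma_2$. Let
\[u_x(z)=\ind{X}(x)\ind{A}(2x+z)\quad\text{and}\quad m(x,y)=\langle u_x,u_y\rangle.\]
For $x\in X$ we have $\E_{\sigma_1}u_x\geq(1-11\epsilon)\delta$, by \eqref{eq-shift} and \eqref{eq-centre}. Suppose that $x,y\in X$ and $x+y\in A$. Since $A$ is progression-free, $2x+z$ and $2y-z$ can both lie in $A$ only when $z=y-x$. Hence, by \eqref{eq-small},
\[\langle u_x,Uu_y\rangle=2(\E_{\sigma_1}u_x)(\E_{\sigma_1}u_y)-\sigma_1(y-x)\geq(2-45\epsilon)\delta^2.\]
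By \eqref{eq-small} and \eqref{eq-centre}, a pair $x,y\sim\sigma_2$ is of this kind with probability at least $(1-11\epsilon)\delta\geq e^{-L}$. As $p$ is even, the other pairs contribute non-negatively to the left-hand side in Lemma~\ref{lem-refl}, and so
\[\E_{x,y\sim\sigma_2}m(x,y)^p\geq e^{-L}\bigl((2-45\epsilon)\delta^2\bigr)^p\geq\theta^p,\quad\text{where }\theta=\tfrac32\delta^2.\]

\emph{Sifting with translates.} Since $\log(1/\theta)\leq2L$, we may apply Lemma~\ref{lem-sift} on $\Omega=G^2$, with $\pi=\sigma_2\times\sigma_2$ and $W(x,y)=u_x(z)u_y(z)$ for $z\sim\sigma_1$. Any product of outcomes of $W$ has the form $\ind{B}(x)\ind{B}(y)$ with $B\subseteq X$. Thus $\pi'=\mu\times\mu$, where $\mu$ is $\sigma_2$ conditioned on $B$, and $\sigma_2(B)\geq Z\geq\frac12\theta^{2p}\geq e^{-K}$. We have found a measure $\mu\leq e^K\sigma_2$ supported on $X$, and a number $q\geq\frac32\delta^2$, such that
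\begin{equation}\label{eq-level}
\E_{x,y\sim\mu}\abs{m(x,y)-q}\leq2\epsilon q.
\end{equation}

\emph{The increment.} Let $b=\ind{A}\sqrt{\sigma_1}$ and
\[f(s)=q^{-1}\sum_zb(z)b(z+2s).\]
This function is non-negative and positive definite. For $x,y\in X$ we have $qf(x-y)=\sum_zb(z+2x)b(z+2y)$, which is within a factor $e^{2\epsilon}$ of $m(x,y)$ by \eqref{eq-shift}. So \eqref{eq-level} gives
\[\E_{x,y\sim\mu}\abs{f(x-y)-1}\leq2\epsilon+(e^{2\epsilon}-1)(1+2\epsilon)\leq6\epsilon.\]
Theorem~\ref{th-pd}, applied with the $(d,M^2R)$-smooth measure $\sigma_2$, now provides a $(d+D,M^3R)$-smooth measure $\nu$ with $\E_\nu f\geq1-33\epsilon$.

On the other hand, $\sqrt{\sigma_1(z)\sigma_1(z+2s)}\leq\frac12(\sigma_1(z)+\sigma_1(z+2s))$, so
\[qf(s)\leq\sum_{z\in A}\sigma_1(z)\,\frac{\ind{A}(z+2s)+\ind{A}(z-2s)}{2}.\]
For fixed $z$ and $s\sim\nu$, the laws of $z+2s$ and $z-2s$ are $(d+D,M^3R)$-smooth by Lemma~\ref{lem-closed}. Applying \eqref{eq-flat} to these laws and then to $\sigma_1$, we obtain
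\[\tfrac32(1-33\epsilon)\delta^2\leq q\,\E_\nu f\leq(1+\epsilon)^2\delta^2,\]
which is false for $\epsilon=1/200$.
\end{proof}

\appendix

\section{Smooth measures}\label{app-smooth}

\begin{lemma}\label{lem-closed}
If $\sigma$ is $(d,R)$-smooth, then it is $(d',R')$-smooth for all $d'\geq d$ and $R'\geq R$. Moreover, if $x\sim\sigma$ and $y$ is any independent random element of $G$, then the laws of $x+y$, $2x$, and $-2x$ are $(d,R)$-smooth.
\end{lemma}
\begin{proof}
Adding characters or increasing $R$ can only increase a seminorm. The inequalities defining smoothness for a given seminorm are preserved by translation and by convex combination, which deals with $x+y$. As $\abs{G}$ is odd, the maps $x\mapsto\pm2x$ are automorphisms, and for these we replace each $\gamma_i(t)$ by the character $\gamma_i(\pm t/2)$.
\end{proof}

\begin{lemma}\label{lem-narrow}
The narrow measure $\sigma$ of a $(d,R)$-seminorm $\norm{\cdot}$ is symmetric and smooth for $M\norm{\cdot}$, and it satisfies
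\[\sigma(\{t:\norm{t}>\epsilon\})\leq\abs{G}^{-2}\quad\text{and}\quad\max_t\sigma(t)\leq3(8dRM)^d\abs{G}^{-1}.\]
\end{lemma}
\begin{proof}
Symmetry and smoothness follow from $\norm{-t}=\norm{t}$ and $\norm{s+t}\leq\norm{s}+\norm{t}$. Let $Z=\sum_te^{-M\norm{t}}$. The term $t=0$ shows that $Z\geq1$, so the set where $\norm{t}>\epsilon$ has measure at most $\abs{G}e^{-\epsilon M}=\abs{G}^{-2}$.

Now cut the unit circle into at most $8dRM$ arcs of length at most $1/(dRM)$. By the pigeonhole principle there is a set of at least $(8dRM)^{-d}\abs{G}$ elements on which each $\gamma_i$ stays in a single arc. Subtracting one of these elements from each of them gives as many $t$ with $M\norm{t}\leq1$. Hence $Z\geq e^{-1}(8dRM)^{-d}\abs{G}$, and $\max_t\sigma(t)=1/Z$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F. A. Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

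\bibitem{BS0} T. F. Bloom and O. Sisask, \emph{Breaking the logarithmic barrier in Roth's theorem on arithmetic progressions}, arXiv:2007.03528.

\bibitem{BS} T. F. Bloom and O. Sisask, \emph{The Kelley-Meka bounds for sets free of three-term arithmetic progressions}, Essent. Number Theory \textbf{2} (2023), 15--44.

\bibitem{BS2} T. F. Bloom and O. Sisask, \emph{An improvement to the Kelley-Meka bounds on three-term arithmetic progressions}, arXiv:2309.02353.

\bibitem{Bo} J. Bourgain, \emph{On triples in arithmetic progression}, Geom. Funct. Anal. \textbf{9} (1999), 968--984.

\bibitem{Ch} M.-C. Chang, \emph{A polynomial bound in Freiman's theorem}, Duke Math. J. \textbf{113} (2002), 399--419.

\bibitem{CLS} E. Croot, I. \L aba, and O. Sisask, \emph{Arithmetic progressions in sumsets and $L^p$-almost-periodicity}, Combin. Probab. Comput. \textbf{22} (2013), 351--365.

\bibitem{CS} E. Croot and O. Sisask, \emph{A probabilistic technique for finding almost-periods of convolutions}, Geom. Funct. Anal. \textbf{20} (2010), 1367--1396.

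\bibitem{ET} P. Erd\H{o}s and P. Tur\'an, \emph{On some sequences of integers}, J. London Math. Soc. \textbf{11} (1936), 261--264.

\bibitem{Fe} Y. Fei, \emph{Improved almost-periodicity bounds and the Bogolyubov-Ruzsa lemma}, arXiv:2611.38354.

\bibitem{Gr} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. \textbf{15} (2005), 340--376.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{HKL} K. Hosseini, Z. Kelley, and S. Lovett, \emph{Improvements and barriers on the Bogolyubov-Ruzsa theorem}, arXiv:2612.03344.

\bibitem{KLM} Z. Kelley, S. Lovett, and R. Meka, \emph{Explicit separations between randomized and deterministic number-on-forehead communication}, Proc. 56th ACM Symposium on Theory of Computing, 2024.

\bibitem{KM} Z. Kelley and R. Meka, \emph{Strong bounds for 3-progressions}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023, 933--973.

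\bibitem{Le} J. R. Lee, \emph{Covering the large spectrum and generalized Riesz products}, arXiv:1508.07109.

\bibitem{Ra} R. Raghavan, \emph{Improved bounds for 3-progressions}, arXiv:2603.27045.

\bibitem{Ro} K. F. Roth, \emph{On certain sets of integers}, J. London Math. Soc. \textbf{28} (1953), 104--109.

\bibitem{Sa} T. Sanders, \emph{On the Bogolyubov-Ruzsa lemma}, Anal. PDE \textbf{5} (2012), 627--655.

\bibitem{SS} T. Schoen and O. Sisask, \emph{Roth's theorem for four variables and additive structures in sums of sparse sets}, Forum Math. Sigma \textbf{4} (2016), e5.

\end{thebibliography}

\end{document}
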